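\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lret}{\lambda_{\mathrm{ret}}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bO}{\bm{O}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bL}{\bm{\Lambda}}
\newcommand{\bS}{\bm{\Sigma}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cfg}{\mathsf{c}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
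\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{The retrieval threshold of extensive-rank symmetric matrix factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study symmetric matrix factorization with Gaussian noise when the rank $M$ of the signal is proportional to its size $N$, for any bounded centered i.i.d.\ prior. We find the signal-to-noise ratio at which the columns of the hidden factor can be retrieved one at a time. This threshold is given by a scalar variational formula. Above it, an algorithm running in time $e^{O(N)}$ returns at most $M$ vectors such that every column is correlated with one of them; enumerating the posterior takes time $e^{\Theta(N^2)}$. Below it, no Gibbs measure on a bounded number of vectors, with a Lipschitz energy acting through the data matrix, retrieves any column. All such measures then have the same free entropy as for a Gaussian prior. The threshold tends to the rank-one information-theoretic threshold as $M/N\to0$. It is finite for finitely supported priors when $M/N<1$, and infinite when $M/N$ is large. The proof reduces the model to one with a single structured column among Gaussian columns, which we solve exactly.
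\end{abstract}

\section{Introduction}

Dictionary learning, independent component analysis and the reconstruction of memories from a synaptic matrix all ask for the individual factors of a matrix whose rank may be comparable to its size. The simplest model of this task is the \emph{spiked Wigner model}
\begin{equation}\label{model}
\bY=\frac{\sqrt\lambda}{N}\bX\bX^\intercal+\frac1{\sqrt N}\bZ .
\end{equation}
Here $\bX\in\R^{N\times M}$ has i.i.d.\ entries of law $P_X$ and columns $\bx_1,\dots,\bx_M$. The noise $\bZ$ is symmetric with independent entries $Z_{ij}\sim\mathcal N(0,1+\delta_{ij})$ for $i\le j$, and $\lambda>0$ is the signal-to-noise ratio (SNR).

At rank one, a scalar replica formula gives the mutual information and the threshold $\lambda_c$ for recovering the signal \cite{LM}. Barbier, Ko and Rahman \cite{BKR} proved, under technical hypotheses, that the same formula holds for $M=o(\sqrt{\ln N})$. They present this as a step towards the extensive-rank regime $M\sim\alpha N$, which has long been studied by non-rigorous methods \cite{KKMSZ,MKMZ}. In that regime the Gaussian prior is understood \cite{BABP,PBM}, but its rotational invariance makes the columns unidentifiable. For other priors, Barbier, Camilli, Ko and Okajima \cite{BCKO} give evidence for a phase in which factorization is possible but algorithmically hard; see also \cite{Sem}. Direct evaluation of the posterior costs $e^{\Theta(N^2)}$ operations.

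Camilli and M\'ezard \cite{CM1,CM2} proposed to search for one column at a time. Their decimation scheme uses $\bY$ as the coupling matrix of a Hopfield network, which has only $N$ spins, and relies on that network being in a \emph{retrieval phase}. Their analysis uses the replica method and concerns one particular energy. Rigorous retrieval results for the classical Hopfield model cover binary patterns at small $\alpha$ \cite{New,Tal}. This leaves three questions. For which $(\alpha,\lambda)$ does some energy retrieve a column? Which energy should be used? And can all $M$ columns then be found?

We answer these questions for every bounded prior and every $\alpha$. The answer is again a rank-one reduction, now valid at linear rank. The other $M-1$ columns cannot be ignored, but they can be replaced by Gaussian columns and treated as rotationally invariant noise. The threshold of this one-column problem is the retrieval threshold of the full model.

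The proof has three ingredients. The first is an exact formula for the one-column problem. It has the expectation consistent form \cite{OW} that the replica method predicts for rank-one estimation in invariant noise \cite{BCMS}. We prove the case we need by replacing coordinates one at a time with Gaussian ones, using the concavity of entropy power \cite{Costa} and concentration at contact points, an idea from \cite{Mou}. The second is a universality theorem. The separation of finitely many ``condensed'' patterns from the rest goes back to \cite{AGS}, and a rigorous reduction to Gaussian patterns plus finitely many binary ones was recently given for the Hopfield free energy in \cite{Hop}. We need such a reduction for energies that are nonlinear in $\bY$. The third passes from one column to all of them. It uses higher cumulants, as in independent component analysis \cite{Comon}, on held-out rows. It never subtracts an estimated column from the data, so errors do not accumulate as they can in decimation.

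\section{Setting and main results}

\subsection{The extensive-rank model and the retrieval potential}

Write $\theta=\sqrt\lambda$. As $M/N\to\alpha$, the spectral distribution of $\bY$ converges to a law $\rho$. Its Stieltjes transform $g(z)=\int(z-y)^{-1}\de\rho(y)$ solves
\begin{equation}\label{cubic}
z=\frac1g+g+\frac{\alpha\theta}{1-\theta g}.
\end{equation}
Let $I_X(u)=I(x;\sqrt u\,x+z)$, where $x\sim P_X$ and $z\sim\mathcal N(0,1)$. For $y\in\R$ and $b\ge0$, define
\begin{gather*}
\omega(y):=|1-\theta g(y+\mathrm i0)|^{-2},\qquad
\Gamma(b):=\frac12\int\ln\Big(b+\frac1\omega\Big)\de\rho,\\
\cE(b):=\inf_{u\ge0}\Big\{\frac12\ln(1+u+b)-I_X(u)\Big\}.
\end{gather*}
The function $\Gamma$ depends only on $(\alpha,\lambda)$, and $\cE$ depends only on the prior. The \emph{retrieval potential} and the \emph{retrieval threshold} are
\begin{equation}\label{kappa}
\begin{aligned}
\kappa(\alpha,\lambda)&:=\sup_{b\ge0}\{\cE(b)-\Gamma(b)+\Gamma(0)\},\\
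\lret(\alpha)&:=\inf\{\lambda>0:\kappa(\alpha,\lambda)>0\},
\end{aligned}
\end{equation}
with $\inf\emptyset=\infty$. Since $\cE(0)=0$, we have $\kappa\ge0$.

We now describe the searches that we compare. A \emph{$(k,L)$ vector model} has configurations $\bs\in[-1,1]^{N\times k}$, with columns $\bs^1,\dots,\bs^k$. It consists of a finite nonzero measure $\pi$ on these configurations and of measurable functions $\psi_i(\bs,\cdot):\R^k\to\R$, $i\le N$, which are $L$-Lipschitz and vanish at $0$. Its Hamiltonian and free entropy are
\begin{equation}\label{vecmodel}
H(\bs):=\sum_{i=1}^N\psi_i\big(\bs,(\bY\bs)_i\big),\qquad F(\bY):=\ln\int e^{H(\bs)}\,\de\pi(\bs),
\end{equation}
where $(\bY\bs)_i$ is the $i$th row. We write $\langle\cdot\rangle$ for the Gibbs average. The measure $\pi$ and the dependence of $\psi_i$ on $\bs$ are arbitrary but deterministic. By a \emph{vector model} we mean a sequence of such objects, indexed by $N$, with $k$ and $L$ fixed.

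\begin{theorem}[Retrieval threshold at extensive rank]\label{main}
Assume the following hypotheses:
\begin{enumerate}[label=\upshape(H\arabic*)]
\item $M/N\to\alpha\in(0,\infty)$.
\item $P_X$ is centered, has unit variance and has bounded support.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}[label=\upshape(\alph*)]
\item Let $\lambda>\lret(\alpha)$. There are $c,C>0$ and a randomized algorithm that, given $\bY$, uses at most $e^{CN}$ arithmetic operations and returns at most $M$ vectors $\hat\bx_j\in[-1,1]^N$ such that, with probability tending to one,
\[
\min_{\mu\le M}\ \max_j\ |\bx_\mu\cdot\hat\bx_j|\ge cN .
\]
This remains true if {\upshape(H1)} is replaced by $1\le M\le\alpha N$.
\item Let $\lambda<\lret(\alpha)$. For every $\epsilon>0$ there is $c>0$ such that, for every vector model, with probability tending to one,
\[
\Big\langle\mathbf 1\Big\{\max_{\mu\le M,\,l\le k}|\bx_\mu\cdot\bs^l|\ge\epsilon N\Big\}\Big\rangle\le e^{-cN}.
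\]
\item Let $\bY^{\mathrm G}$ be the model \eqref{model} with standard Gaussian prior. Then $\E F(\bY)=\E F(\bY^{\mathrm G})+o(N)$ for every vector model if and only if $\kappa(\alpha,\lambda)=0$.
\end{enumerate}
\end{theorem}

To describe the threshold, recall the rank-one potential of \cite{LM,BKR} and its critical point,
\begin{gather*}
F_1^{\mathrm{RS}}(q,\lambda)=\frac\lambda4-\frac\lambda4(1-q)^2-I_X(\lambda q),\\
\lambda_c:=\sup\Big\{\lambda:\sup_{q\ge0}F_1^{\mathrm{RS}}(q,\lambda)=0\Big\}.
\end{gather*}

\begin{proposition}[Shape of the threshold]\label{shape}
Assume {\upshape(H2)}.
\begin{enumerate}[label=\upshape(\roman*)]
\item $\lret(\alpha)\ge\lambda_c$ for all $\alpha$, and $\lret(\alpha)\to\lambda_c$ as $\alpha\to0$.
\item If $P_X$ has finite support, then $\lret(\alpha)<\infty$ for all $\alpha<1$.
\item $\lret(\alpha)=\infty$ for all sufficiently large $\alpha$.
\end{enumerate}
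\end{proposition}

This is proved in Appendix~\ref{app}. Some comments on these results are in order.
\begin{enumerate}
\item Vector models include the energy that starts the decimation scheme, at every temperature. A penalty $-L\|\bs^2-\bY\bs^1\|_1$ ties one column to the image of another. After rescaling and clipping, such penalties encode polynomial spectral filters, or finitely many message passing steps from an exhaustively searched starting point. Any score of the resulting vectors can be placed in $\pi$. The algorithm of (a) samples from one vector model, so the threshold is sharp for this class.
\item By (a) and Proposition~\ref{shape}(i), at every sublinear rank $M=o(N)$ all columns can be weakly recovered in time $e^{O(N)}$ as soon as $\lambda>\lambda_c$.
\item For a finitely supported prior, Gaussian universality of the mutual information fails at high SNR for every $\alpha$ \cite{BCKO}. By (c) and Proposition~\ref{shape}(iii), when $\alpha$ is large no vector model sees this failure in its free entropy, at any SNR.
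\item Part (b) concerns the class \eqref{vecmodel} and is not a lower bound against all algorithms. We do not determine the information-theoretic threshold, and we do not optimize the overlap $c$ in (a). The algorithm may use finitely many constants that depend on $P_X$, $\alpha$ and $\lambda$.
\end{enumerate}

Hypotheses (H1) and (H2) are in force from now on. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-j})$ for every $j$. The letter $C$ denotes constants independent of $N$.

\subsection{One structured column among Gaussian columns}

Let $\bY_{p,m}$ be the matrix \eqref{model} built from $p$ columns $\bx_1,\dots,\bx_p$ with prior $P_X$ and $m$ standard Gaussian columns. Put $F_{p,m}=F(\bY_{p,m})$. Thus $\bY=\bY_{M,0}$ and $\bY^{\mathrm G}=\bY_{0,M}$. In Section~\ref{s3} we show that $\kappa$ decides whether a single structured column can be seen.

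\begin{theorem}[The one-column problem]\label{onecol}\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item If $\kappa=0$, then $\E F(\bY_{1,M-1})=\E F(\bY_{0,M})+o(N)$, uniformly over all functions $F$ that are $CN$-Lipschitz for the operator norm.
\item If $\lambda<\lret(\alpha)$, there is $C_0=C_0(P_X,\alpha,\lambda)$ such that every vector model on $\bY_{1,M-1}$ satisfies
\[
\E\ln\big\langle e^{\tau\bx_1\cdot\bs^l}\big\rangle\le C_0|\tau|^{4/3}N+o(N),\qquad|\tau|\le1/4,\quad l\le k.
\]
\item If $\kappa>0$, there is a vector model with $\E F_{1,M-1}\ge\E F_{0,M}+\kappa N/2$ for large $N$. Its Gibbs measure can be sampled with $e^{O(N)}$ operations.
\end{enumerate}
\end{theorem}

The energy in (iii) approximates $-\frac12\bv^\intercal\omega(\bY)^{-1}\bv$ on the sphere $\|\bv\|^2=N$. The matrix $\alpha\,\omega(\bY)$ is the rotationally invariant estimator of $\bX\bX^\intercal/N$ \cite{BABP}. So the threshold is reached by taking as couplings minus the \emph{inverse} of the denoised matrix.

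\subsection{Reduction to finitely many structured columns}

The following result, proved in Section~\ref{s4}, links the one-column problem to the full model. It holds for all $\alpha$ and $\lambda$.

\begin{theorem}[Finite-rank reduction]\label{reduction}
Fix $k$, $L$ and $\eta>0$. There are $\epsilon>0$ and $r\in\mathbb N$ such that every $(k,L)$ vector model satisfies, for large $N$,
\begin{equation}\label{sandwich}
\E F_{1,M-1}-\eta N\le\E F_{M,0}\le\E F_{r,M-r}+\eta N,
\end{equation}
and, on the data $\bY_{M,0}$, w.o.p.,
\begin{equation}\label{spurious}
\ln\int\mathbf 1\Big\{\max_{\mu,l}|\bx_\mu\cdot\bs^l|\le\epsilon N\Big\}e^{H(\bs)}\de\pi(\bs)\le\E F_{0,M}+\eta N .
\end{equation}
The bounds \eqref{sandwich} also hold when a term $\tau\bx_1\cdot\bs^l$ is added to the Hamiltonian.
\end{theorem}

When $\kappa>0$, these two theorems show that a Gibbs sample is correlated with some column. Section~\ref{s5} turns this into the recovery of all columns and completes the proof of Theorem~\ref{main}.

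\section{Relating the one-column problem to a scalar variational formula}\label{s3}

We freely use the I-MMSE relation, the concavity of mutual information in the SNR, and the formula for its second derivative in terms of the posterior covariance \cite{GWSV}. We also use the Nishimori identity: a posterior sample and the signal have the same joint law with the data. Fix $C_*$ such that, w.o.p., the data matrices have operator norm at most $C_*$ and the factors have operator norm at most $C_*\sqrt N$.

\subsection{Properties of the retrieval potential}

\begin{lemma}[The spectral weight]\label{weight}
The function $\omega$ is continuous and lies between two positive constants, and $\Gamma(b)$ is continuous in $(\alpha,\lambda)$. On the support of $\rho$,
\begin{equation}\label{ids}
|g|^{-2}=1+\alpha\lambda\omega,\qquad\alpha\theta\,\omega(y)=y-2\operatorname{Re}g(y).
\end{equation}
If $\bm\xi$ is one of the Gaussian columns, the spectral measure of $\bY_{0,M}$ at $\bm\xi/\|\bm\xi\|$ converges weakly in probability to $\omega\,\de\rho$. In particular $\int\omega\,\de\rho=1$.
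\end{lemma}

\begin{proof}
The law $\rho$ is a free convolution with the standard semicircle law. By \cite{Biane}, $g$ extends to the closed upper half-plane, where $|g|\le1$ and $g$ is $1/3$-H\"older with a universal constant. Since $\rho$ is weakly continuous in $(\alpha,\lambda)$, it follows that $g$ is locally uniformly continuous in these parameters, down to $\alpha=0$. For $\alpha>0$, equation \eqref{cubic} excludes $g=1/\theta$, and $g\to0$ at infinity. This proves the first sentence.

The identities \eqref{ids} are the imaginary and real parts of \eqref{cubic}. By the Sherman--Morrison formula and the independence of $\bm\xi$ from the other columns, $\bm\xi^\intercal(z-\bY_{0,M})^{-1}\bm\xi/N\to g/(1-\theta g)$. This limit is continuous up to the real axis, where its imaginary part is $\omega\operatorname{Im}g$.
\end{proof}

\begin{lemma}[Strict monotonicity]\label{strict}
The potential $\kappa$ is nondecreasing in $\lambda$. If $\lambda<\lret(\alpha)$, then
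\begin{equation}\label{gap}
\inf_{b\ge0}\{\Gamma(b+s)-\cE(b)\}\ge\Gamma(0)+\frac s2-Cs^2,\qquad 0\le s\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda<\lambda'$, and mark quantities at $\lambda'$ with a prime. In a tracial von Neumann algebra, take free elements $S,W,W'$, where $S$ has the limiting law of $\bX\bX^\intercal/N$ and $W,W'$ are standard semicircular. Set $y'=\theta'S+W'$ and $y=ty'+\sqrt{1-t^2}\,W$ with $t=\theta/\theta'$.

Summing the last statement of Lemma~\ref{weight} over the columns gives the conditional expectations $\E[S\mid y]=\alpha\omega(y)$ and $\E[S\mid y']=\alpha\omega'(y')$. By freeness, $\E[S\mid y',W]=\E[S\mid y']$. Hence $\omega(y)=\E[\omega'(y')\mid y]$.

These two elements differ. Otherwise $\omega'(y')$ would commute with $y$ and $y'$, hence with the free element $W$, and so it would be a scalar. But \eqref{ids} and the definition of $\omega$ express $y'$ as a function of $\omega'(y')$.

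Write $\hat b=b/(1+b)$. For some $c_1>0$ and all $b$, the function $x\mapsto\frac12\ln(1+bx)+c_1\hat b^2x^2$ is concave on $[0,\sup\omega']$. Jensen's inequality for the trace now gives
\[
\Gamma(b)-\Gamma(0)\ge\Gamma'(b)-\Gamma'(0)+c\,\hat b^2,\qquad c=c_1\|\omega'(y')-\omega(y)\|_2^2>0 .
\]
So $\kappa$ is nondecreasing. If $\lambda<\lambda'<\lret(\alpha)$, we also get $\Gamma(b)-\cE(b)\ge\Gamma(0)+c\hat b^2$. Finally,
\[
\Gamma(b+s)-\Gamma(b)=\frac12\int\ln\Big(1+\frac{s\omega}{1+b\omega}\Big)\de\rho\ge\frac s2-Cs\hat b-Cs^2 .
\]
Adding the last two bounds and minimizing over $\hat b$ gives \eqref{gap}.
\end{proof}

The next lemma is a form of Costa's concavity of entropy power \cite{Costa}.

\begin{lemma}[Tangent Gaussian channel]\label{tangent}
Consider any centered prior of unit variance. For $u_0\ge0$, put $b(u_0)=1/\mathrm{mmse}(u_0)-1-u_0$, where $\mathrm{mmse}=2I_X'$. Then $b(u_0)\ge0$, and the infimum defining $\cE(b(u_0))$ is attained at $u_0$.
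\end{lemma}

\begin{proof}
The best linear estimator gives $\mathrm{mmse}(u_0)\le1/(1+u_0)$. The derivative of $\mathrm{mmse}$ is minus the mean square of the posterior variance, so $\mathrm{mmse}'\le-\mathrm{mmse}^2$. Hence $e^{2I_X}$ is concave and lies below its tangent at $u_0$. With $b=b(u_0)$, this reads $e^{2I_X(u)}\le e^{2I_X(u_0)}(1+u+b)/(1+u_0+b)$.
\end{proof}

\subsection{The angular channel: replacing one coordinate at a time}

Let $\bS$ be a deterministic diagonal $N\times N$ matrix with entries in $[\inf\omega,\sup\omega]$, whose empirical law converges to the law of $\omega$ under $\rho$. The \emph{angular channel} maps $\bx\ne0$ to a random $\bO\in SO(N)$ with density
\begin{equation}\label{angular}
\cL(\bx,\bO)=(\det\bS)^{-1/2}\Big(\frac{\bx^\intercal\bO\bS^{-1}\bO^\intercal\bx}{\|\bx\|^2}\Big)^{-N/2}
\end{equation}
with respect to Haar measure. This is the angular Gaussian density \cite{Tyler}. Equivalently, one draws the direction $\bw$ of an $\mathcal N(0,\bS)$ vector and then draws $\bO$ uniformly subject to $\bO\bw=\bx/\|\bx\|$. Since $\int\omega\,\de\rho=1$, we have $\bw^\intercal\bS^{-1}\bw\to1$. So, whatever the law of $\bx$,
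\begin{equation}\label{ElnL}
\E\ln\cL(\bx,\bO)=N\Gamma(0)+o(N).
\end{equation}

Fix $\delta\in(0,1/2)$ and $n=\lceil\delta N\rceil$. Let $P_\delta$ be the law of $\sqrt{1-\delta}\,x+\sqrt\delta\,z$, where $x\sim P_X$ and $z\sim\mathcal N(0,1)$. Set
\[
\Pi_\delta:=\mathcal N(0,1)^{\otimes n}\otimes P_\delta^{\otimes(N-n)}.
\]
We call the first $n$ coordinates the \emph{reference block}.

Define $I_\delta$ and $\cE_\delta$ from $P_\delta$ as $I_X$ and $\cE$ are defined from $P_X$. The function $D(u)=\frac12\ln(1+u)-I_X(u)$ is nondecreasing. Its analogue for $P_\delta$ is $D(u_\delta)$, where $u_\delta=u(1-\delta)/(1+u\delta)$. Since $u_\delta\le u$ and $(1+u_\delta)^{-1}\le(1+u)^{-1}+\delta$, we get
\begin{equation}\label{Edelta}
\cE(b)-b\delta/2\le\cE_\delta(b)\le\cE(b).
\end{equation}

\begin{proposition}[Mutual information of the angular channel]\label{formula}
Let $\bx\sim\Pi_\delta$ and $\bA=\sqrt s\,\bx+\bz$, with $s\in[0,1]$ and $\bz$ standard Gaussian. Put $\iota(s)=\inf_{b\ge0}\{\Gamma(b+s)-\cE(b)\}$. Then
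\[
\liminf_{N}\frac{I(\bx;\bO,\bA)}N\ge\iota(s)-2\delta,\qquad
\limsup_{\delta\to0}\limsup_N\frac{I(\bx;\bO,\bA)}N\le\iota(s).
\]
\end{proposition}

We interpolate through \emph{configurations}. A configuration $\cfg$ gives each coordinate $i>n$ one of the following types:
\begin{itemize}
\item type $*$: the prior is $P_\delta$;
\item type $b\in[0,\bar b]$: the prior is $\mathcal N(0,1)$, and there is a further Gaussian observation of $x_i$ with SNR $b$.
\end{itemize}
The reference block receives a further observation with SNR $t\in[0,1]$. Let $I(\cfg,t)$ be the mutual information between $\bx$ and all the data, including $\bO$ and $\bA$. Set
\[
\cG(\cfg):=\min_{t\in[0,1]}\{I(\cfg,t)+N(t-\delta)^2\}.
\]
Since $0\le\partial_tI\le n/2$, every minimizer lies in $[\delta/2,\delta]$, and $0\le\cG(\cfg)-I(\cfg,0)\le\delta^2N$.

\begin{lemma}[Replacing one coordinate]\label{switch}
There is $\bar u=\bar u(\delta)$, independent of $\bar b$, with the following property. Let $\cfg$ be a configuration, let $t$ attain $\cG(\cfg)$, and let $i>n$. Let $\cfg^*$ and $\cfg^b$ be obtained by setting the type of $i$ to $*$ and to $b$. Then there is $u\in[0,\bar u]$ such that, for all $b\le\bar b$,
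\[
\Big|I(\cfg^*,t)-I(\cfg^b,t)-I_\delta(u)+\frac12\ln(1+u+b)\Big|\le\delta+o(1).
\]
The error $o(1)$ is uniform in $\cfg$, $i$ and $b$.
\end{lemma}

\begin{proof}
It suffices to argue along an arbitrary sequence of pairs $(\cfg,i)$, passing to subsequences. We work in the auxiliary model in which $i$ joins the reference block, which becomes $\cR=\{1,\dots,n\}\cup\{i\}$. Let $I^\circ(t)$ be its mutual information. Combine the scalar observations of $x_j$ into one observation $A_j$ with total SNR $r_j$. With $\Pi$ the product prior, the partition function is
\[
Z_t=\int\cL(\bv,\bO)\exp\Big(\sum_j\sqrt{r_j}A_jv_j-\frac{r_j}2v_j^2\Big)\de\Pi(\bv).
\]
This model is invariant under rotations of the coordinates in $\cR$.

\emph{Step 1: $\operatorname{Var}\ln Z_t\le CN$.} The function $\ln Z_t$ is $CN$-Lipschitz in $\bO$ for the operator norm. Given $\bx$, $\bw$ and the $A_j$, the Poincar\'e inequality on $SO(N-1)$, whose constant is $O(1/N)$ \cite{Meckes}, bounds its variance by $CN$. Its conditional mean is $CN$-Lipschitz in the unit vectors $\bw$ and $\bx/\|\bx\|$, because a plane rotation of either moves $\bO$ by the same distance. Its gradient in $(A_j)$ is bounded by a multiple of the norm of the posterior mean, whose second moment is at most $N$. The claim follows from the Poincar\'e inequalities for the Gaussian law and for $P_\delta$ \cite{BGMZ}, together with $\E\|\bx\|^{-2}\le C/N$ and the same bound for the Gaussian vector defining $\bw$.

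\emph{Step 2: two identities.} Let $\varphi$ be the density of $P_\delta$ with respect to $\mathcal N(0,1)$. It is bounded and continuous. Let $\mathfrak m$ be the posterior law of $x_i$ in the auxiliary model. Let $I^*$ and $I^b$ be the mutual informations of $\cfg^*$ and $\cfg^b$ when coordinate $i$ also receives the observation with SNR $t$. Adding this observation increases each of them by at most $t/2$. We have
\begin{equation}\label{twoids}
\begin{aligned}
I^b-I^\circ&=\E\,I_{\mathfrak m}(b),\\
I^*-I^\circ&=-\E[\mathfrak m(\varphi)\ln\mathfrak m(\varphi)]-\E[(\varphi(x_i)-1)\ln Z_t],
\end{aligned}
\end{equation}
where $I_{\mathfrak m}$ is the scalar mutual information for the prior $\mathfrak m$. The first identity is the chain rule. For the second, changing the prior multiplies the joint law by $\varphi(x_i)$ and multiplies $Z_t$ by $\mathfrak m(\varphi)$. It does not change the mean log-likelihood of the signal.

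The last term of \eqref{twoids} is negligible. Indeed, $\E[\ln Z_t\mid\bx]$ is invariant under rotations of $\bx_\cR$. So $\varphi(x_i)-1$ may be replaced by the average $\bar\varphi$ of $\varphi(\bm e\cdot\bx_\cR)-1$ over uniform unit vectors $\bm e$. Let $c_j$ be the normalized Hermite coefficients of $\varphi$. We have $c_2=0$, because $P_\delta$ has unit second moment. Odd moments of $\bm e\cdot\bm e'$ vanish for independent $\bm e,\bm e'$, so
\[
\E\bar\varphi^2=\sum_{j\ge1}c_j^2\,\E(\bm e\cdot\bm e')^j\le C\,\E(\bm e\cdot\bm e')^4\le C/n^2 .
\]
By Step 1 and Cauchy--Schwarz, the term is $O(N^{-1/2})$. In particular,
\begin{equation}\label{O1}
|I(\cfg,t')-I^\circ(t')|\le C\qquad\text{for all }t'\in[0,1].
\end{equation}

\emph{Step 3: concentration of the overlap on $\cR$.} Let $h=N^{-1/4}$ and $a=2N(\delta-t)$. By \eqref{O1} and the minimality of $t$,
\[
I^\circ(t')\ge I^\circ(t)+a(t'-t)-N(t'-t)^2-C .
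\]
Use this at $t'=t-h$ and at $t'=t+2h$. Concavity gives
\[
\partial_tI^\circ(t)\le a+CN^{3/4},\qquad \partial_tI^\circ(t+h)\ge a-CN^{3/4}.
\]
Couple the observations of the block for different $t$ as a Brownian motion with drift $\bx_\cR$. Let $\hat\bx_t$ and $\bm C_t$ be the posterior mean and covariance of $\bx_\cR$. By the I-MMSE relation,
\begin{equation}\label{increment}
\E\|\hat\bx_{t+h}-\hat\bx_t\|^2\le CN^{3/4}.
\end{equation}

A linear use of the additional observation already lowers the squared error by
\[
\Tr[h\bm C_t^2(1+h\bm C_t)^{-1}]\ge\|\bm C_t\|_\op-1/h.
\]
Hence $\E\|\bm C_t\|_\op\le CN^{3/4}$. For two posterior samples $\bv^1,\bv^2$ of $\bx_\cR$, the posterior variance of $\bv^1\cdot\bv^2$ is $\Tr\bm C_t^2+2\hat\bx_t^\intercal\bm C_t\hat\bx_t$. This is $o(N^2)$ in probability.

It\^o's formula gives
\[
\ln Z_{t+h}-\ln Z_t=\frac12\int_t^{t+h}\|\hat\bx_{t'}\|^2\,\de t'+\mathcal M,
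\]
where $\mathcal M$ is a stochastic integral against the innovation process, with $\E\mathcal M^2\le hN$. By \eqref{increment} and Step 1, $\|\hat\bx_t\|^2$ is within $O(N^{7/8})$ of its mean in $L^1$. Along a subsequence we conclude that $\bv^1\cdot\bv^2/n\to q$ in probability for a constant $q$. Also $\|\bv^1\|^2/n\to1$.

\emph{Step 4: the limit.} The Gaussian rate-distortion bound gives
\[
\frac n2\ln\frac1{1-q+o(1)}\le I(\bx_\cR;\text{data}\mid\bx_{\cR^c})\le\sup\ln\cL+n+1\le CN,
\]
with $C$ independent of $\bar b$. Thus $u:=q/(1-q)\le\bar u(\delta)$.

The joint law of any fixed number of posterior samples of $\bx_\cR$ is rotationally invariant, and their normalized Gram matrix converges. So their $i$th coordinates converge to centered Gaussians with variance $1$ and covariance $q$. It follows that $\mathfrak m$ converges in law to $\mathcal N(\sqrt q\,z,1-q)$. The convergence holds in the quadratic Wasserstein metric, since $\E\int v^4\de\mathfrak m=3$. The limit is the posterior of a standard Gaussian observed with SNR $u$. Therefore
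\[
\E\,I_{\mathfrak m}(b)\to\frac12\ln\frac{1+u+b}{1+u},\qquad
\E[\mathfrak m(\varphi)\ln\mathfrak m(\varphi)]\to\frac12\ln(1+u)-I_\delta(u).
\]
The first limit is uniform in $b\le\bar b$, because $I_{\mathfrak m}$ is Lipschitz with the posterior variance as a bound. Substituting into \eqref{twoids} proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{formula}}]
First let $\bx$ be standard Gaussian, and let $\Psi(\bm b)$ be the mutual information when coordinate $j$ has total SNR $b_j$. Then $\bO$ is Haar distributed, so $I(\bx;\bO)$ is given by \eqref{ElnL}. Given $\bO$, the vector $\bx$ is within $o(\sqrt N)$ in $L^2$ of an $\mathcal N(0,\bO\bS\bO^\intercal)$ vector. For inputs with second moment $O(N)$, the output entropy of a Gaussian channel is $C\sqrt N$-Lipschitz in the quadratic Wasserstein metric \cite{PW}. Hence
\[
\Psi(b\bm1)=N\Gamma(0)+\tfrac12\ln\det(1+b\bS)+o(N)=N\Gamma(b)+o(N),
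\]
locally uniformly in $b$.

The function $\Psi$ is symmetric. It is also submodular, since $\partial_j\partial_l\Psi=-\frac12\E\operatorname{Cov}(x_j,x_l\mid\text{data})^2$. Write the $N$ cyclic shifts of $\bm b$ as the rows of an array. Replacing two rows by their coordinatewise minimum and maximum does not increase the sum of $\Psi$ over the rows. Finitely many such moves sort all columns, which leaves the rows $b_j\bm1$. Thus
\begin{equation}\label{submod}
\Psi(\bm b)\ge\frac1N\sum_j\Psi(b_j\bm1)=\sum_j\Gamma(b_j)-o(N).
\end{equation}

For the lower bound, let $\bar b=\max_{u\le\bar u}b(u)$, where $b(u)$ is given by Lemma~\ref{tangent} for $P_\delta$. Start with all types equal to $*$. For each $i>n$ in turn, take $u$ from Lemma~\ref{switch} and give $i$ the type $b_i=b(u)$. By Lemmas~\ref{tangent} and~\ref{switch},
\[
\cG(\cfg)\ge\cG(\cfg^{b_i})-\cE_\delta(b_i)-\delta-o(1).
\]
Put $b_i=0$ for $i\le n$ and sum over $i$. By \eqref{Edelta} and \eqref{submod},
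\[
I(\bx;\bO,\bA)\ge\sum_i\{\Gamma(b_i+s)-\cE(b_i)\}-2\delta N-o(N).
\]

For the upper bound, fix $b$, start with all types equal to $b$, and change them to $*$ one at a time. Lemma~\ref{switch} and the definition of $\cE_\delta$ give $\cG(\cfg^*)\le\cG(\cfg)-\cE_\delta(b)+\delta+o(1)$. Hence
\[
I(\bx;\bO,\bA)\le N\Gamma(b+s)-(N-n)\cE_\delta(b)+2\delta N+o(N).
\]
Let $\delta\to0$ using \eqref{Edelta}, and optimize over $b$.
\end{proof}

\subsection{Proof of Theorem~\ref{onecol}}

Let $\bL$ be the diagonal matrix of eigenvalues of $\bY_{0,M}$. From now on we use the angular channel conditionally on $\bL$, with $\bS=\omega(\bL)$. Proposition~\ref{formula} applies to averages over $\bL$ by bounded convergence.

\begin{lemma}[Coupling]\label{coupling}
Let $\bx\sim\Pi_\delta$ and let $\bO$ be the output of the angular channel. There is a coupling with $(\bY_{1,M-1},\bx_1)$ such that
\[
\E\|\bO\bL\bO^\intercal-\bY_{1,M-1}\|_\op+N^{-1/2}\,\E\|\bx-\bx_1\|\le C\sqrt\delta+o(1).
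\]
\end{lemma}

\begin{proof}
Couple $\bx$ and $\bx_1$ so that $\E\|\bx-\bx_1\|^2\le C\delta N$. Write $\bY_{0,M}=\bm V\bL\bm V^\intercal$, with $\bm V\in SO(N)$ chosen uniformly among the possible signs. Let $\bm\xi$ be the first Gaussian column and $\bw_0=\bm V^\intercal\bm\xi/\|\bm\xi\|$. By rotational invariance, the direction $\bm e$ of $\bm\xi$ is independent of $(\bL,\bw_0)$, and $\bm V$ is conditionally uniform subject to $\bm V\bw_0=\bm e$. Now prescribe $\bm e=\bx/\|\bx\|$. Then $\bm V\bL\bm V^\intercal$ is the data matrix whose first column is $\|\bm\xi\|\bm e$. Its mean distance from $\bY_{1,M-1}$ is at most $C\sqrt\delta+o(1)$.

It remains to replace $\bw_0$ by $\bw$. The spectral measures of $\bL$ at both vectors converge to $\omega\,\de\rho$. Group the eigenvalues into intervals of length $\delta$. A block diagonal rotation aligns $\bw_0$ with $\bw$ within each group, and so brings it within $o(1)$ of $\bw$. Composing with a plane rotation gives $\bm Q\in SO(N)$ with $\bm Q\bw_0=\bw$ and $\|\bm Q^\intercal\bL\bm Q-\bL\|_\op\le\delta+o(1)$. Take $\bO=\bm V\bm Q^\intercal$.
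\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{onecol}(i)}]
If $\kappa=0$, then $\iota(0)=\Gamma(0)$. The relative entropy of the law of $\bO$ with respect to Haar measure is $\E\ln\cL-I(\bx;\bO)\le2\delta N+o(N)$. Under Haar measure, $\bO\bL\bO^\intercal$ has the law of $\bY_{0,M}$. Given $\bL$, the variable $F(\bO\bL\bO^\intercal)$ is then sub-Gaussian with variance proxy $CN$ \cite{Meckes}. By the Donsker--Varadhan inequality, its means under the two laws of $\bO$ differ by at most $C\sqrt\delta N+o(N)$. Apply Lemma~\ref{coupling} and let $\delta\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{onecol}(ii)}]
The quantity $\ln\langle e^{\tau\bx_1\cdot\bs^l}\rangle$ is $CN$-Lipschitz in the data matrix and $\sqrt N$-Lipschitz in $\bx_1$. By Lemma~\ref{coupling}, we may work with $(\bO\bL\bO^\intercal,\bx)$ and let $\delta\to0$ at the end.

Let $s=|\tau|^{2/3}>0$ and write $I(s)=I(\bx;\bO,\bA)$. We have $I(s)\le N(\Gamma(0)+s/2)+o(N)$. Proposition~\ref{formula} and \eqref{gap} give $I(2s)\ge N(\Gamma(0)+s-Cs^2-2\delta)-o(N)$. Concavity and the I-MMSE relation then yield
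\[
\E\big\|\E[\bx\mid\bL,\bO,\bA]\big\|^2\le CN(s+\delta/s)+o(N).
\]
Let $\hat\bs$ be the mean of $\bs^l$ under the Gibbs measure tilted by $e^{\tau\bA\cdot\bs^l/\sqrt s}$. It is a function of $(\bL,\bO,\bA)$. We use Jensen's inequality in $\bz$, then convexity of the log-moment generating function, then Gaussian integration by parts:
\[
\E\ln\langle e^{\tau\bx\cdot\bs^l}\rangle\le\E\ln\langle e^{\tau\bA\cdot\bs^l/\sqrt s}\rangle\le\frac{\tau}{\sqrt s}\E[\bA\cdot\hat\bs]\le\tau\,\E[\bx\cdot\hat\bs]+\frac{\tau^2N}s .
\]
Since $\|\hat\bs\|\le\sqrt N$, the right-hand side is at most $CN|\tau|\sqrt{s+\delta/s}+N\tau^2/s+o(N)$. Here $C$ does not depend on the vector model.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{onecol}(iii)}]
Fix a small $\eta>0$. Choose a polynomial $f(y)=\sum_{j=0}^Kc_jy^j$ within $\eta$ of $1-1/\omega$ on $[-C_*,C_*]$, with $f<1$ there. Let $\beta_0$ be the supremum of $|f|$ on this interval. Take a large $B$ and put $\beta=B^{10}$. For $\bu_0,\dots,\bu_K\in[-B,B]^N$, set
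\begin{equation}\label{energy}
\begin{aligned}
H&=\frac12\sum_{j=0}^Kc_j\,\bu_0\cdot\bu_j-\beta_0\big|\|\bu_0\|^2-N\big|-\beta\Delta,\\
\Delta&=\sum_{j=1}^K\|\bu_j-\bY\bu_{j-1}\|_1 .
\end{aligned}
\end{equation}
Write $[\cdot]_B$ for entrywise clipping to $[-B,B]$. The reference measure for $\bu_0$ is the law $\pi_0$ of $[\bx]_B$ with $\bx\sim\Pi_\delta$. For $(\bu_1,\dots,\bu_K)$ it is $(\beta/2)^{NK}$ times Lebesgue measure. After rescaling by $B$ and moving the terms free of $\bY$ into $\pi$, this is a vector model whose constants do not depend on $\delta$. Below, $C_f$ may depend on $f$ but not on $B$ or $\delta$.

\emph{Step 1: upper bound for $\bY=\bY_{0,M}$.} Assume $\|\bY\|_\op\le C_*$. Let $S$ be the set of rows in which some $\bu_j-\bY\bu_{j-1}$ has an entry of modulus larger than $1$. Then $|S|\le\min\{\Delta,N\}$. A superscript $S$ denotes deletion of these coordinates. We have $\|\bu_j^S-\bY^S\bu_{j-1}^S\|\le(1+C_*B)\sqrt\Delta$. Iterating this gives
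\[
\sum_jc_j\,\bu_0\cdot\bu_j\le\bu_0^S\cdot f(\bY^S)\bu_0^S+C_fB^2\sqrt{N\Delta}.
\]
Let $\bar\bu$ be $\bu_0^S$ rescaled to squared length $N-|S|$, with any fixed direction if $\bu_0^S=0$. The cost of this rescaling is absorbed by the $\beta_0$ term, up to $C_fB^2|S|$. By Young's inequality and $|S|\le\Delta$,
\[
H\le\tfrac12\bar\bu\cdot f(\bY^S)\bar\bu+C_fN/B-(\beta-2\sqrt\beta)\Delta-\sqrt\beta\,|S| .
\]
Sum over the possible sets $S$ and integrate $\bu_K,\dots,\bu_1$ in turn over $\R^N$. This gives
\[
e^{F}\le e^{C_fN/B}\sum_Se^{-\sqrt\beta|S|}\int e^{\frac12\bar\bu\cdot f(\bY^S)\bar\bu}\,\de\pi_0(\bu_0).
\]

For fixed $S$, the minor $\bY^S$ is rotationally invariant in dimension $d=N-|S|$. The angular density \eqref{angular} integrates to one, and $e^{-d(t-1)/2}\le t^{-d/2}$ for $t>0$. So, given the spectrum of $\bY^S$, the last integral has mean at most $\det(1-f(\bY^S))^{-1/2}$. By interlacing, this is at most $e^{C_f|S|}\det(1-f(\bY))^{-1/2}$.

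Divide each integral by its bound $\det(1-f(\bY^S))^{-1/2}$, on the event $\|\bY^S\|_\op\le C_*$. Apply Markov's inequality to the sum of these ratios with weights $e^{-(\sqrt\beta-C_f)|S|}$. With probability tending to one,
\[
F\le-\tfrac12\ln\det(1-f(\bY))+C_fN/B .
\]
The free entropy concentrates by Lemma~\ref{conc} below, so
\begin{equation}\label{null}
\E F_{0,M}\le N\big(-\Gamma(0)+C\eta+C_f/B+o(1)\big).
\end{equation}

\emph{Step 2: lower bound for $\bY=\bO\bL\bO^\intercal$ in the angular channel.} We may again assume $\|\bY\|_\op\le C_*$. We apply the Gibbs variational principle with the following trial law. Draw $\bv$ from the posterior of $\bx$ given $\bO$, and set
\[
\bu_0=[\bv]_B,\qquad\bu_j=[\bY\bu_{j-1}]_{B-1}+\bm\zeta_j .
\]
The entries of the $\bm\zeta_j$ are i.i.d.\ with density proportional to $e^{-\beta|t|}$ on $[-1,1]$. The mean relative entropy of $\bu_0$ with respect to $\pi_0$ is at most $I(\bx;\bO)$. The entropy of the $\bm\zeta_j$ cancels their contribution to $\beta\Delta$, up to $2NKe^{-\beta}$. Hence
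\begin{multline*}
\E F\ge-I(\bx;\bO)-2NKe^{-\beta}+\E\Big[\frac12\sum_jc_j\,\bu_0\cdot\bu_j-\beta_0\big|\|\bu_0\|^2-N\big|\Big]\\
-\beta\sum_j\E\big\|(|\bY\bu_{j-1}|-B+1)_+\big\|_1 .
\end{multline*}

The pair $(\bv,\bO)$ has the law of $(\bx,\bO)$. Given $\bx$ and $\bw$, the vector $\bY^j\bx$ is $(\bw^\intercal\bL^j\bw)\bx$ plus a uniformly oriented vector in $\bx^\perp$ of length at most $C_*^j\|\bx\|$. So the entries of $\bY^j\bv$ have bounded moments of every order, uniformly in $\delta$. By induction on $j$,
\[
\E\|\bu_j-\bY^j\bv\|^2\le C_fN/\beta^2.
\]
The inequality $(|a+a'|-B+1)_+\le(|a|-B+2)_++a'^2$ then bounds the clipping term by $C_fN/\beta$. Moreover $N^{-1}\E[\bv\cdot f(\bY)\bv]\to\int f\omega\,\de\rho\ge-\eta$. By Proposition~\ref{formula} and $\iota(0)=\Gamma(0)-\kappa$,
\begin{equation}\label{planted}
\E F\ge N\big(\kappa-\Gamma(0)-\eta-C_f/B-o_\delta(1)-o(1)\big).
\end{equation}

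\emph{Step 3: conclusion.} Choose $\eta$, then $B$, then $\delta$. By \eqref{null}, \eqref{planted} and Lemma~\ref{coupling}, we obtain $\E F_{1,M-1}-\E F_{0,M}\ge3\kappa N/4$ for large $N$. Finally, replace the product reference measure by its image under rounding to a fine grid. The energy \eqref{energy} is Lipschitz, so this changes each mean free entropy by at most $\kappa N/8$. The Gibbs measure then has $e^{O(N)}$ atoms with explicit weights.
\end{proof}

\section{Treatment of extensive rank: Exchanging the uncondensed columns}\label{s4}

Convolving each $\psi_i(\bs,\cdot)$ with a narrow Gaussian changes $H$ by an arbitrarily small multiple of $N$. All claims of this section tolerate such an error. In the proofs we therefore assume that these functions have uniformly bounded derivatives up to order three.

\subsection{Standard prerequisites: Concentration and monotonicity}

We use two moment inequalities, valid for $j\ge2$. For a function $\Phi$ of standard Gaussians, $\|\Phi-\E\Phi\|_j\le C_j\|\,|\nabla\Phi|\,\|_j$. For a function of independent variables, the same holds with $|\nabla\Phi|^2$ replaced by the sum, over the variables, of the largest squared change in $\Phi$ caused by resampling that variable \cite{BBLM}. They combine by conditioning.

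\begin{lemma}[Concentration]\label{conc}
Let $p+m\le M$. Add to the Hamiltonian a term that depends on $\bs$ and on a bounded number of the columns $\bx_\mu$, and that changes by $O(1)$ when one entry of these columns changes. Then, for every $\eta>0$, w.o.p.\ $|F_{p,m}-\E F_{p,m}|\le\eta N$.
\end{lemma}

\begin{proof}
Let $\bm a\in\R^{N\times k}$ have rows $\nabla\psi_i(\bs,(\bY\bs)_i)$. The gradient of $F$ in $\bY$ is the symmetrization of $\langle\bm a\bs^\intercal\rangle$, whose Frobenius norm is $O(N)$. So the gradient in $\bZ$ is $O(\sqrt N)$. The gradient in the Gaussian columns is at most $C$ times their operator norm.

Now resample a bounded entry $X_{i\mu}$. This changes $H$ by $O(1)$ uniformly in $\bs$, so the change in $F$ is at most $C$ times the Gibbs average of the absolute change in $H$. By Taylor expansion, and since $|\bx_\mu^\intercal\bs|\le CN$, the change in $H$ is at most $C(1+|\bx_\mu^\intercal\bs|+|\bx_\mu^\intercal\bm a|)/N$. The squares of these bounds sum to at most $C(1+\|\bX\|_\op^2)$. The additional term contributes $O(N)$. Thus $\|F-\E F\|_j\le C_j\sqrt N$ for every $j$.
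\end{proof}

Adding an independent column $\bx$, of either law, changes $H$ by at most $C\|\bx\|_1|\bx^\intercal\bs|/N$. For fixed $\bs$ this has mean $O(\sqrt N)$. Jensen's inequality gives
\begin{equation}\label{mono}
\min\{\E F_{p+1,m},\ \E F_{p,m+1}\}\ge\E F_{p,m}-C\sqrt N .
\end{equation}

\subsection{The exchange lemma}

Fix $r\ge0$ and put $m=M-r$. For $\bU\in\R^{N\times m}$, write
\[
F[\bU]=F\big(\bY_{r,0}+\theta\bU\bU^\intercal/N\big).
\]
Let $F^\epsilon[\bU]$ be the same quantity with the integral restricted to those $\bs$ for which all entries of $\bU^\intercal\bs$ are at most $\epsilon N$ in modulus. If $r\ge1$, the Hamiltonian may include the term $\tau\bx_1\cdot\bs^l$.

\begin{lemma}[Exchange]\label{exchange}
For every $\eta>0$ there is $\epsilon>0$, independent of $r$, with the following property. Let one of $\bU,\bU'$ have i.i.d.\ $P_X$ entries and the other i.i.d.\ standard Gaussian entries, independently of $\bY_{r,0}$. Then w.o.p.\ $F^\epsilon[\bU]\le\E F[\bU']+\eta N$.
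\end{lemma}

\begin{proof}
A direct Lindeberg argument fails, because the gradient $\bm a$ may be correlated with a column even when $\bs$ is not. We therefore replace $\bv^*=\bU^\intercal\bs/\sqrt N$ by a free variable $\bv\in\R^{m\times k}$, tied to $\bv^*$ by a capped penalty.

Let $\ell_0$ be smooth, even and nondecreasing on $\R_+$, with $\ell_0(t)\le t^2/2$. Assume that equality holds for $|t|\le1$ and that $\ell_0$ is constant for $|t|\ge2$. For $\beta\ge16k^2$ and $\epsilon\le1$, put $\ell(t)=\beta\epsilon^2N\ell_0(t/(\epsilon\sqrt N))$, and define
\begin{align*}
\mathcal H(\bs,\bv)&=\sum_i\psi_i\Big(\bs,\big(\bY_{r,0}\bs+\tfrac{\theta}{\sqrt N}\bU\bv\big)_i\Big)-\sum_{\mu,l}\ell(v^*_{\mu l}-v_{\mu l}),\\
\Phi(\bU)&=\ln\iint_{\mathcal V}e^{\mathcal H(\bs,\bv)}\Big(\frac\beta{2\pi}\Big)^{mk/2}\de\bv\,\de\pi(\bs).
\end{align*}
Here $\mathcal V=\{\max|v_{\mu l}|\le2\epsilon\sqrt N,\ \|\bv\|_{\mathrm F}\le C_1\sqrt N\}$ for a large constant $C_1$. The tilt, if present, is added to $\mathcal H$.

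\emph{Step 1: comparison with $F$.} We claim that if $\|\bU\|_\op\le C_*\sqrt N$ and $N$ is large, then
\begin{equation}\label{relax}
F^\epsilon[\bU]-\frac{CN}{\sqrt\beta}\le\Phi(\bU)\le\max_{|T|\le C/\epsilon^2}F[\bU_{\setminus T}]+\frac{CN}{\sqrt\beta}.
\end{equation}
Here $\bU_{\setminus T}$ has the columns in $T$ deleted, and $C$ does not depend on $\beta$, $\epsilon$ or $r$. Note that the first sum in $\mathcal H$ is $C\sqrt N$-Lipschitz in $\bv$.

For the lower bound, restrict to the $\bs$ counted by $F^\epsilon$ and bound $\ell(t)$ by $\beta t^2/2$. The integral over $\bv$ becomes a Gaussian average over $\bv=\bv^*+\bm\zeta/\sqrt\beta$. With probability at least $1/2$, we have $\bv\in\mathcal V$ and $\|\bm\zeta\|_{\mathrm F}^2\le4mk$. This gives the lower bound.

For the upper bound, let $T$ be the set of $\mu$ with $\max_l|v^*_{\mu l}-v_{\mu l}|>\epsilon\sqrt N$. Then $|T|\le C/\epsilon^2$. Let $\bv^T$ be $\bv^*$ with the rows in $T$ set to zero. Replacing $\bv$ by $\bv^T$ in the first sum produces the Hamiltonian of $\bU_{\setminus T}$. The cost is at most
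\[
C\sqrt N\|\bv-\bv^T\|_{\mathrm F}\le\frac{CN}{\sqrt\beta}+\frac{\sqrt\beta}2\|\bv-\bv^T\|_{\mathrm F}^2 .
\]
For $\mu\in T$, the penalty is at least $\beta\epsilon^2N/2\ge\frac12\sqrt\beta|\bv_\mu|^2$, so integrating these rows gives a polynomial factor in $N$. For $\mu\notin T$, the penalty is exactly quadratic, so integrating these rows gives at most $(1-\beta^{-1/2})^{-mk/2}$. There are polynomially many sets $T$. This proves \eqref{relax}.

\emph{Step 2: derivative bounds.} Put
\[
d_\mu=N^{-1/2}\sum_l\big(|v_{\mu l}|+|\ell'(v^*_{\mu l}-v_{\mu l})|\big).
\]
For all $\bU$, all $\bs$ and all $\bv\in\mathcal V$,
\begin{equation}\label{dmu}
d_\mu\le C_\beta\,\epsilon,\qquad\sum_\mu d_\mu^2\le C_\beta\big(1+\|\bU\|_\op^2/N\big).
\end{equation}
With $\partial=\partial/\partial U_{i\mu}$, we have
\[
|\partial\mathcal H|\le Cd_\mu,\qquad|\partial^2\mathcal H|\le Cd_\mu^2+O(N^{-1}),\qquad|\partial^3\mathcal H|\le Cd_\mu^3+O(N^{-2}).
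\]
Let $\langle\cdot\rangle$ now denote the Gibbs average for $\mathcal H$. By H\"older's inequality,
\begin{equation}\label{derivs}
|\partial\Phi|\le C_\beta\langle d_\mu\rangle+O(N^{-1}),\qquad|\partial^3\Phi|\le C_\beta\langle d_\mu^3\rangle+O(N^{-3/2}).
\end{equation}
A bounded change in $U_{i\mu}$ changes $\mathcal H$ by at most $C_\beta$ and changes $d_\mu$ by $O(N^{-1})$. So \eqref{derivs} also bounds the suprema of these derivatives over such changes, with the Gibbs averages taken at the original matrix. As in Lemma~\ref{conc}, the first bound and \eqref{dmu} give $\|\Phi-\E\Phi\|_j=O(\sqrt N)$ for both laws of $\bU$.

\emph{Step 3: interpolation.} We follow the usual argument for universality \cite{CH}. Let $\bU_t=\sqrt t\,\bU^{P}+\sqrt{1-t}\,\bU^{\mathrm G}$, where $\bU^P$ and $\bU^{\mathrm G}$ are independent and have the two laws. Differentiate $\E\Phi(\bU_t)$ in $t$. Integrate by parts in the Gaussian entries, and Taylor expand in the bounded ones. The second-order terms cancel because the variances agree. By \eqref{dmu} and \eqref{derivs}, what remains is at most
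\[
C_\beta\sum_{i,\mu}\big(\E\langle d_\mu^3\rangle+O(N^{-3/2})\big)\le C_\beta\,\epsilon N+O(\sqrt N).
\]
Hence $|\E\Phi(\bU)-\E\Phi(\bU')|\le C_\beta\epsilon N+o(N)$, where $C_\beta$ does not depend on $r$.

\emph{Step 4: conclusion.} By Lemma~\ref{conc} and \eqref{mono}, w.o.p.\ $\max_TF[\bU'_{\setminus T}]\le\E F[\bU']+\eta N/4$. By \eqref{relax} and the concentration of $\Phi$,
\[
\E\Phi(\bU')\le\E F[\bU']+\eta N/4+CN/\sqrt\beta+o(N).
\]
Also, w.o.p., $F^\epsilon[\bU]\le\E\Phi(\bU)+\eta N/4+CN/\sqrt\beta$. Combine these with Step 3, choosing first $\beta$ large and then $\epsilon$ small.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{reduction}}]
Take $\epsilon$ from Lemma~\ref{exchange} with $\eta/2$ in place of $\eta$. The case $r=0$ gives \eqref{spurious}.

When $\|\bX\|_\op\le C_*\sqrt N$, each $\bs$ has an overlap larger than $\epsilon N$ with at most $kC_*^2/\epsilon^2$ columns. Choose $r>1+kC_*^2/\epsilon^2$. Then each $\bs$ has all its large overlaps inside some set of $r$ columns that contains $\bx_1$. There are polynomially many such sets, and by symmetry Lemma~\ref{exchange} applies to each of them. So w.o.p.
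\[
F_{M,0}\le\E F_{r,M-r}+\eta N/2+r\ln M.
\]
With Lemma~\ref{conc}, this gives the upper bound in \eqref{sandwich}.

For the lower bound, take $r=1$ and $\bU$ Gaussian. The Gibbs measure depends on $\bU$ only through $\bU\bU^\intercal$. So, for a Gibbs sample, $\bU^\intercal\bs^l$ has a uniformly random direction, and its length is $O(N)$. Hence $F_{1,M-1}\le F^\epsilon[\bU]+\ln2$ with probability tending to one. Lemmas~\ref{conc} and~\ref{exchange} finish the proof.
\end{proof}

\section{From one column to all columns}\label{s5}

\subsection{Every column is sampled}

For a configuration $\bs$, write $m_\mu(\bs)=\max_l|\bx_\mu\cdot\bs^l|/N$.

\begin{lemma}[Retrieval of a prescribed column]\label{all}
Let $\kappa>0$, and consider the vector model of Theorem~\ref{onecol}(iii) on the data $\bY$. There is $\epsilon>0$ such that the following holds for all $\epsilon',\gamma>0$ and $R\in\mathbb N$. With probability tending to one, for every $\mu\le M$ and every set $A\not\ni\mu$ of at most $R$ columns,
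\begin{equation}\label{events}
\Big\langle\mathbf 1\Big\{m_\mu\ge\epsilon/2,\ \max_{\nu\in A}m_\nu\le\epsilon'\Big\}\Big\rangle\ge e^{-\gamma N}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{reduction} with $\eta=\kappa/8$. By Theorem~\ref{onecol}(iii) and Lemma~\ref{conc}, w.o.p.\ $F_{M,0}\ge\E F_{0,M}+\kappa N/4$. Comparing with \eqref{spurious}, the event $\{\max_\mu m_\mu>\epsilon\}$ has Gibbs probability at least $1/2$, w.o.p.

We may assume that $|A|=R$, that $\epsilon'\le\epsilon$ and that $\gamma<\epsilon'/2$. Let $F^{\mu,A}$ be the free entropy after adding to $H$ the term
\[
h_{\mu,A}=-N(\epsilon-m_\mu)_+-N\sum_{\nu\in A}(m_\nu-\epsilon'/2)_+ .
\]
Only boundedly many $m_\nu$ can exceed $\epsilon'/2$. So every $\bs$ with $\max_\mu m_\mu>\epsilon$ has $h_{\mu,A}=0$ for some pair $(\mu,A)$. It follows that $\max_{\mu,A}F^{\mu,A}\ge F-O(\ln N)$.

The variables $F^{\mu,A}$ have a common mean, and there are polynomially many of them. By Lemma~\ref{conc}, w.o.p.\ all of them are at least $F-\gamma N/2$. That is, $\langle e^{h_{\mu,A}}\rangle\ge e^{-\gamma N/2}$. This implies \eqref{events}, because $h_{\mu,A}\le0$ everywhere and $h_{\mu,A}\le-\epsilon'N/2$ outside the event in \eqref{events}.
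\end{proof}

\subsection{Validation on held-out rows}

Lemma~\ref{all} yields a list of size $e^{O(\gamma N)}$, with $\gamma$ as small as we like, that contains an estimate of every column. We shorten this list using rows that took no part in producing it.

Split $\{1,\dots,N\}$ into sets $J$ and $J'$, both of size proportional to $N$. For $\bu\in[-1,1]^J$, put $a_\mu(\bu)=N^{-1}\sum_{i\in J}X_{i\mu}u_i$. We condition on the rows $J$ of $\bX$, and assume that they have operator norm at most $C_*\sqrt N$. Then $\sum_\mu a_\mu(\bu)^2\le C_a:=\max\{1,C_*^2\}$.

Some even cumulant $\mathsf k_d$ of $P_X$ with $d\ge4$ is nonzero. Otherwise the difference of two independent samples from $P_X$, which is bounded, would be Gaussian. Define
\[
\mathcal K(\bu,\bu'):=\sum_{\mu}a_\mu(\bu)^2a_\mu(\bu')^{d-2}\ge0 .
\]

\begin{lemma}[Estimating shared columns]\label{validate}
For every $\tau>0$ there are $c_\tau>0$ and a statistic $\hat{\mathcal K}(\bu,\bu')$, computable in polynomial time from the block $\bY_{J'J}$, with the following property. For any fixed $\bu$ and $\bu'$, we have $|\hat{\mathcal K}-\mathcal K|\le\tau$ except with conditional probability $Ce^{-c_\tau N}$.
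\end{lemma}

\begin{proof}
For $j\in J'$, let $t_j(\bu)=\sum_{i\in J}Y_{ji}u_i$. This equals $\theta\sum_\mu X_{j\mu}a_\mu(\bu)$ plus an independent Gaussian variable. The pairs $(t_j(\bu),t_j(\bu'))$ are i.i.d.\ in $j$ and uniformly sub-Gaussian. The joint cumulant of two copies of $t_j(\bu)$ and $d-2$ copies of $t_j(\bu')$ equals $\theta^d\mathsf k_d\,\mathcal K(\bu,\bu')$.

This cumulant is a polynomial in finitely many joint moments. Clipping the variables at a large constant changes these moments by an arbitrarily small amount. Hoeffding's inequality applies to the clipped empirical moments.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}(a)}]
By Lemma~\ref{strict}, $\kappa(\alpha,\lambda)>0$. By Lemma~\ref{weight}, $\kappa(\alpha/t,\lambda t)>0$ for some $t\in(1/2,1)$. Take $|J|=\lceil tN\rceil$. Then $\sqrt{N/|J|}\,\bY_{JJ}$ is an instance of \eqref{model} with rank ratio tending to $\alpha/t$. Its SNR is $\lambda t+O(1/N)$, and the correction changes Hamiltonians by only $O(1)$. So Lemma~\ref{all} applies to it, with some $\epsilon\le1$.

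We choose constants in the following order. Let $\epsilon_0=\epsilon/4$. Define $\epsilon_1\le\epsilon_0$, $\tau$ and $\zeta$ by
\[
C_a\epsilon_1^{d-2}=\epsilon_0^d/4,\qquad\tau=\epsilon_1^d/4,\qquad\zeta^2C_a^{d/2-1}=\tau/2 .
\]
Take $\epsilon'=\zeta/2$, an integer $r\ge2\sqrt{C_a}/\zeta$, an integer $R\ge rC_a/\epsilon'^2$, and $\gamma=c_\tau/(8r)$. The algorithm has three steps.
\begin{enumerate}
\item Draw $\lceil e^{2\gamma N}\rceil$ independent samples from the Gibbs measure of Theorem~\ref{onecol}(iii) on the rescaled block $\bY_{JJ}$.
\item List all signed averages $\frac1r(\pm\bu_1\pm\dots\pm\bu_r)$ of $r$ columns of these samples. Keep those $\bu$ with $\hat{\mathcal K}(\bu,\bu)\ge\epsilon_0^d/2$.
\item Scan the kept vectors. Accept $\bu$ if $\hat{\mathcal K}(\bu,\bu')<2\tau$ for every previously accepted $\bu'$. Return the accepted vectors, extended by zero to $J'$.
\end{enumerate}
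This uses $e^{O(N)}$ operations. The list of averages is independent of the rows $J'$ of $\bX$ and of $\bZ_{J'J}$, and it contains $O(e^{c_\tau N/2})$ pairs. So, with probability tending to one, all estimates $\hat{\mathcal K}$ are accurate to within $\tau$. By Lemma~\ref{all}, with probability tending to one, every event in \eqref{events} also contains a sample. We assume both facts.

\emph{At most $M$ vectors are returned.} A kept vector has $\mathcal K(\bu,\bu)\ge\epsilon_0^d/4$, so $|a_\mu(\bu)|\ge\epsilon_1$ for some $\mu$. Two accepted vectors cannot share such a $\mu$, since that would give $\mathcal K\ge4\tau$.

\emph{The list contains a nearly pure estimate of each column.} Fix $\mu$. Choose signed columns $\bu_1,\dots,\bu_r$ of the samples in turn. We require $a_\mu(\bu_j)\ge\epsilon_0$. We also require $|a_\nu(\bu_j)|\le\epsilon'$ for every $\nu\ne\mu$ at which an earlier choice has $|a_\nu|>\epsilon'$. There are at most $R$ such $\nu$, so \eqref{events} provides a suitable sample. For each $\nu\ne\mu$, at most one $j$ then has $|a_\nu(\bu_j)|>\epsilon'$. The average $\bm e_\mu$ of these vectors therefore satisfies
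\[
a_\mu(\bm e_\mu)\ge\epsilon_0,\qquad\max_{\nu\ne\mu}|a_\nu(\bm e_\mu)|\le\epsilon'+\sqrt{C_a}/r\le\zeta .
\]

\emph{Each column is recovered.} The vector $\bm e_\mu$ is kept. Whether or not it is accepted, some accepted $\bu'$ satisfies
\[
\tau\le\mathcal K(\bm e_\mu,\bu')\le C_a|a_\mu(\bu')|^{d-2}+\zeta^2C_a^{d/2-1}.
\]
Hence $|a_\mu(\bu')|\ge c:=(\tau/(2C_a))^{1/(d-2)}$, as required.

If we only know that $1\le M\le\alpha N$, the algorithm first adds $\lfloor\alpha N\rfloor-M$ columns of its own, drawn from $P_X$, to the block $\bY_{JJ}$. It leaves $\bY_{J'J}$ unchanged. Then $\mathcal K$ involves only the original columns, and the argument is the same.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}(b) and (c)}]
Suppose that $\kappa=0$. Fix $p\ge1$ and condition on $\bx_1,\dots,\bx_{p-1}$. The free entropy is a $CN$-Lipschitz function, for the operator norm, of the rest of the data matrix. Theorem~\ref{onecol}(i), used with $M-p+1$ columns, gives
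\begin{equation}\label{hybrid}
\E F_{p,M-p}=\E F_{p-1,M-p+1}+o(N).
\end{equation}
With \eqref{sandwich}, this shows that $\E F_{M,0}=\E F_{0,M}+o(N)$. If instead $\kappa>0$, then Theorem~\ref{onecol}(iii) and \eqref{sandwich} give a vector model with $\E F_{M,0}\ge\E F_{0,M}+\kappa N/4$. This proves (c).

Now let $\lambda<\lret(\alpha)$. Let $F^\tau$ be the free entropy with $\tau\bx_1\cdot\bs^l$ added to the Hamiltonian. Equation \eqref{hybrid} holds for $F^\tau$ when $p\ge2$. We use the upper bound in \eqref{sandwich} together with \eqref{hybrid}, then Theorem~\ref{onecol}(ii), and then the lower bound in \eqref{sandwich}:
\begin{align*}
\E F^\tau_{M,0}&\le\E F^\tau_{1,M-1}+o(N)\\
&\le\E F_{1,M-1}+C_0|\tau|^{4/3}N+o(N)\le\E F_{M,0}+C_0|\tau|^{4/3}N+o(N).
\end{align*}
By Lemma~\ref{conc} and symmetry, w.o.p.\ $\langle e^{\pm\tau\bx_\mu\cdot\bs^l}\rangle\le e^{2C_0|\tau|^{4/3}N}$ for all $\mu$ and $l$. Choose $\tau\in(0,1/4]$ with $2C_0\tau^{1/3}\le\epsilon/2$. By Markov's inequality, the Gibbs probability in (b) is at most $2kMe^{-\tau\epsilon N/2}$. This proves (b) with $c=\tau\epsilon/4$.
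\end{proof}

\appendix
\section{The shape of the retrieval threshold}\label{app}

\begin{proof}[\textbf{Proof of Proposition~\ref{shape}}]
(i) By \cite{LM}, the relative entropy of $\bY_{1,0}$ with respect to $\bY_{0,0}$ is $N\sup_qF_1^{\mathrm{RS}}(q,\lambda)+o(N)$. This is $o(N)$ for $\lambda<\lambda_c$. The free entropy of a vector model is $C\sqrt N$-Lipschitz in $\bZ$. The Donsker--Varadhan inequality and \eqref{mono} then give
\[
\E F_{1,M-1}\le\E F_{0,M-1}+o(N)\le\E F_{0,M}+o(N).
\]
By Theorem~\ref{onecol}(iii), $\kappa=0$. Hence $\lret(\alpha)\ge\lambda_c$.

Now fix $\lambda>\lambda_c$ and let $\alpha\to0$. By the proof of Lemma~\ref{weight}, $\rho$ converges in total variation to the semicircle law $\rho_{\mathrm{sc}}$, and $1/\omega(y)\to1+\lambda-\theta y$ on $(-2,2)$. The bounds $1/\omega\le(1+\theta)^2$ and $\int\omega\,\de\rho=1$ give uniform integrability. So $\Gamma(b)$ converges to
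\[
\Gamma_0(b)=\frac12\int\ln(1+b+\lambda-\theta y)\,\de\rho_{\mathrm{sc}}(y)=\min_{u\ge0}\Big\{\frac12\ln(1+u+b)+\frac{(\lambda-u)^2}{4\lambda}\Big\}.
\]
To check the second equality, let $\chi\in(0,1]$ solve $\chi+1/\chi=(1+b+\lambda)/\theta$. Both sides equal $\frac12\ln(\theta/\chi)+\chi^2/4$, and the minimum is attained at $u=\lambda-\theta\chi$.

Let $u_*$ minimize $I_X(u)+(\lambda-u)^2/(4\lambda)$, with minimum value $\iota_*$. By Lemma~\ref{tangent}, $\Gamma_0(b)-\cE(b)\le\iota_*$ at $b=b(u_*)$. It remains to see that $\iota_*<\Gamma_0(0)$. If $\lambda\le1$, then $\Gamma_0(0)=\lambda/4$, and $\iota_*<\lambda/4$ because $\lambda>\lambda_c$. If $\lambda>1$, then $\Gamma_0(0)$ is attained at $u=\lambda-1>0$, where $I_X(u)<\frac12\ln(1+u)$ because $P_X$ is not Gaussian. Hence $\kappa(\alpha,\lambda)>0$ for small $\alpha$.

(ii) Let $H_X$ be the Shannon entropy of $P_X$. Then $\cE(b)\ge\frac12\ln(1+b)-H_X$, and letting $b\to\infty$ gives $\kappa\ge\Gamma(0)-H_X$. By interlacing, $\rho([-2,2])\ge1-\alpha$. On this part of the support, \eqref{ids} gives $\omega\le4/(\alpha\theta)$. On the rest we use $\ln\omega\le\omega$. For $\alpha\theta\ge4$, we obtain
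\[
2\Gamma(0)\ge(1-\alpha)\ln(\alpha\theta/4)-1,
\]
which tends to infinity with $\lambda$.

(iii) By \eqref{ids}, $|\omega^{-1/2}-1|\le|\theta g|\le(\alpha\omega)^{-1/2}$ on the support of $\rho$. So $|\sqrt\omega-1|\le\alpha^{-1/2}$ there, for every $\lambda$. With $\hat b=b/(1+b)$ and $\int\omega\,\de\rho=1$, it follows that, for large $\alpha$,
\[
\Gamma(b)-\Gamma(0)=\frac12\ln(1+b)+\frac12\int\ln\big(1+\hat b(\omega-1)\big)\de\rho\ge\frac12\ln(1+b)-\frac{C\hat b^2}\alpha ,
\]
where $C$ is an absolute constant. Since $P_X$ has bounded support, $I_X(u)\ge u/2-C_Xu^2$ for some $C_X$. Hence
\[
\cE(b)\le\frac12\ln(1+b)+\inf_{u\ge0}\Big\{C_Xu^2-\frac{\hat bu}2\Big\}=\frac12\ln(1+b)-\frac{\hat b^2}{16C_X}.
\]
For $\alpha$ large enough, these two bounds give $\kappa(\alpha,\lambda)=0$ for all $\lambda$.
\end{proof}

\end{document}
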